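\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.2cm]{geometry}
\newcommand{\sI}{\mathsf I}
\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\tA}{\widetilde A}
\newcommand{\tV}{\widetilde V}
\renewcommand{\arraystretch}{1.3}
\begin{document}

\begin{center}
{\large\bf Analysis of the number and spin splittings of the hidden-charm\\ tetraquark states with matrix QCD sum rules}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Diagonal QCD sum rules for diquark-antidiquark currents have been used to predict eleven scalar, axialvector and tensor hidden-charm tetraquark states below $4.1$ GeV. In this article we calculate the off-diagonal correlation functions as well. Positivity of the spectral matrix, together with the pole dominance assumed in those predictions, reduces the eleven states to six. We then construct currents whose sum rules coincide exactly, at finite charm mass, when no gluon links two quark lines. With one such link the mass matrix has the color-spin form, and we calculate its couplings from the condensates up to dimension 10: $\kappa_{cq}\approx19$ MeV, $\kappa_{qq}\approx50$ MeV and $\kappa_{cc}\approx3$ MeV. This gives all the spin splittings without choosing a threshold or an energy scale for each state, and it also gives the mixing with the color-sextet diquarks. We revisit the assignments of the $X$ and $Z_c$ states accordingly.
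\end{abstract}

\section{Introduction}

The $X(3872)$, discovered by Belle in 2003 \cite{Belle}, was the first of many charmonium-like states that do not fit the $c\bar c$ spectrum. The charged $Z_c(3900)$ and $Z_c(4020)$ need at least four valence quarks. More recently, LHCb has reported the $h_c(4000)$ and $\chi_{c1}(4010)$ in the same region \cite{LHCb}.

The QCD sum rules \cite{SVZ,RRY} have been applied to these states since Ref.~\cite{Matheus}. In Ref.~\cite{Wang}, Wang studied twenty color $\bar{\bf3}{\bf3}$ diquark-antidiquark currents and assigned one state to each. Eleven of these states lie below $4.1$ GeV, with masses in GeV
\begin{equation}\label{old}
0^{++}:\ 3.88,\ 3.95,\ 3.98;\quad 1^{+-}:\ 3.90,\ 4.01,\ 4.02,\ 4.02;\quad 1^{++}:\ 3.91,\ 4.02,\ 4.08;\quad 2^{++}:\ 4.08 .
\end{equation}
These predictions were later used to interpret the new LHCb states \cite{Wang24}; see Ref.~\cite{Review} for a review. They leave two questions open. First, diagonal sum rules cannot tell whether two currents couple to different states. Second, the continuum threshold and the energy scale are chosen current by current, and the uncertainties of $0.08$--$0.09$ GeV are as large as the splittings.

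Later work has improved individual sum rules. Albuquerque, Narison and Rabetiarivony used double ratios with factorized $\mathcal O(\alpha_s)$ corrections \cite{ANR}. Wu et al.\ calculated the complete $\mathcal O(\alpha_s)$ perturbative term in the $1^{+-}$ channel and diagonalized the anomalous dimensions \cite{Wu}. Ferah and Ozpineci obtained a $0^+$--$1^+$ mass difference with a small parametric error \cite{FO}. With covariant currents, however, the sum rules being compared in general differ already for free quarks, so their difference does not isolate the spin forces. To our knowledge, the independence of the states in Eq.~\eqref{old} has not been tested, and the full spin and color mass matrix has not been obtained from the operator product expansion (OPE).

We do both here, using several earlier ideas. Off-diagonal correlators were used for $ss\bar s\bar s$ currents in Ref.~\cite{CSZ}, and positive-energy projected sum rules for baryons in Ref.~\cite{JKO}. The role of the mixed condensate in hyperfine splittings is known from heavy mesons \cite{BB}. Six S-wave states are expected in the diquark model \cite{Maiani}. The color-spin Hamiltonian is familiar from quark models \cite{DGG,HRS}, where its couplings are fitted to hadron masses.

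Section 2 derives the sum rules, section 3 evaluates and discusses them, and section 4 concludes.

\section{QCD sum rules for the hidden-charm tetraquark states}

Let $S$, $A^\mu$, $V^\mu$, $T^{\mu\nu}$, $T_5^{\mu\nu}$ be the diquarks $\varepsilon^{ijk}u^{Tj}C\Gamma c^k$ with $\Gamma=\gamma_5$, $\gamma^\mu$, $\gamma_5\gamma^\mu$, $\gamma^{\mu\nu}$, $\gamma_5\gamma^{\mu\nu}$, where $\gamma^{\mu\nu}=\frac12[\gamma^\mu,\gamma^\nu]$. A bar denotes the charge conjugate with $u\to d$. Up to phases, the currents behind Eq.~\eqref{old} are
\begin{align}
&J_{SS}=S\bar S,\qquad J_{AA}=A^\mu\bar A_\mu,\qquad J_{\tA\tA}=T^{i0}\bar T^{i0},\qquad J^{AA}_\pm=\tfrac1{\sqrt2}(A^\mu\bar A^\nu\pm A^\nu\bar A^\mu),\nonumber\\
&J^{SA}_\pm=\tfrac1{\sqrt2}(A^\mu\bar S\pm S\bar A^\mu),\qquad J^{S\tA}_\pm=\tfrac1{\sqrt2}(T^{\mu\nu}\bar S\pm S\bar T^{\mu\nu}),\nonumber\\
&J^{\tA A}_-=\tfrac1{\sqrt2}(T_5^{\mu\nu}\bar A_\nu-A_\nu\bar T_5^{\mu\nu}),\qquad J^{\tV V}_+=\tfrac1{\sqrt2}(T^{\mu\nu}\bar V_\nu+V_\nu\bar T^{\mu\nu}).\label{currents}
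\end{align}
The subscript $\pm$ is the charge conjugation. We work at $\vec p=0$ with the positive-parity components. As in Ref.~\cite{Wang}, we set $m_u=m_d=0$, factorize the higher condensates and omit annihilation diagrams.

\paragraph{Propagators and spectral densities.}
For Euclidean $x$ put $m=m_c$, $\zeta=m|x|$, $\hat x=\gamma\cdot x/|x|$, $n=x_4/|x|$ and $\eta=1-n^2$. Define
\begin{equation}
\beta=-\frac{\pi^2\langle\bar qq\rangle}{6m^3},\qquad \delta=\frac{\langle\bar qg_s\sigma Gq\rangle}{16m^2\langle\bar qq\rangle},\qquad \gamma=\frac{\langle g_s^2GG\rangle}{96m^4},\qquad a=\zeta^{-3},\qquad b=\beta(1-\delta\zeta^2).
\end{equation}
With $\mathcal G=g_s\sigma_{\mu\nu}G_{\mu\nu}/(2m^2)$ and the Bessel functions $K_\nu=K_\nu(\zeta)$, the fixed-point gauge propagators \cite{RRY,WH} are
\begin{equation}\label{prop}
S_c=\frac{m^3}{4\pi^2\zeta}\Big[K_2\hat x+K_1+\frac\zeta4K_1\{\hat x,\mathcal G\}+\frac\zeta2K_0\,\mathcal G\Big],\qquad
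S_q=\frac{m^3}{2\pi^2}\Big[a\hat x+b+\frac{\{\hat x,\mathcal G\}}{8\zeta}\Big].
\end{equation}
A field $g_sG^a_{\mu\nu}$ emitted by one line can enter the mixed condensate on a light line. The bracket of that light line is then replaced by $m^2\beta\delta\,\sigma_{\mu\nu}t^a$. We call any gluon joining two lines a \emph{link}.

We write each correlator $\langle J_a(x)J_b^\dagger(0)\rangle$, averaged over the direction of $\vec x$, as $3m^{12}\Phi_{ab}/(\pi^8\zeta^2)$. We write its spectral density as $\rho\,ds=(6m^{10}/\pi^6)\varrho\,dy$, with $y=\ln(s/4m^2)$. The two are related by
\[
\int d^3x\,\langle J_aJ_b^\dagger\rangle=\int ds\,\rho_{ab}\,\frac{e^{-\sqrt s\,x_4}}{2\sqrt s}.
\]
Multiply by $x_4^{2N-2}$ and integrate over $x_4>0$. For a term $\Phi=n^k\zeta^{-j}K_\mu K_\nu$, the angular integral is a beta function and the radial integral is the Mellin transform of $K_\mu K_\nu$. With $w=N-j/2$, the result is
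\begin{equation}\label{master}
\int_0^\infty dy\,e^{-Ny}\varrho=\frac{\sqrt\pi\,\Gamma(N+\frac{k-1}2)}{\Gamma(N)\Gamma(N-\frac12)\Gamma(N+1+\frac k2)}\;\frac{\prod_{\pm,\pm}\Gamma\big(w+\frac{\pm\mu\pm\nu}2\big)}{\Gamma(w)\Gamma(w+\frac12)} .
\end{equation}
This determines every spectral density used below.

\paragraph{The correlation matrix.}
Number the lines $u,c,\bar d,\bar c$ as $1,2,3,4$, using charge-conjugate fields for the antiquarks. The color factor $t_i\cdot t_j$ is $-\frac23$ for the pairs $12$ and $34$, and $-\frac13$ for the others. Write $\gamma^0=\tau_3$, $\gamma_5=\tau_1$ and $\gamma^i=i\tau_2\sigma^i$.

First take $x$ along the time axis. By Eq.~\eqref{prop}, an unlinked line acts as $K_2+K_1\tau_3$ or $a+b\tau_3$. A mixed-condensate link from a light line $i$ to a heavy or light line $j$ acts as
\begin{equation}\label{link}
\beta\delta\;t_i\!\cdot\! t_j\;\vec\sigma_i\!\cdot\!\vec\sigma_j\;\frac\zeta2\Big[\tau_3^i(K_1+K_0\tau_3^j)-K_0\tau_2^i\tau_2^j\Big]
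\qquad\text{or}\qquad
\beta\delta\;t_i\!\cdot\! t_j\;\vec\sigma_i\!\cdot\!\vec\sigma_j\;\frac{\tau_3^i}{4\zeta}.
\end{equation}

The $\tau$ part of $C\Gamma$ is one of $\sI=1$, $\sZ=\tau_3$, $\sX=\tau_1$, $\sY=i\tau_2$, which we treat as orthonormal states. Light and heavy operators act on such a matrix by $M\to O_q^TMO_c$. Put
\begin{equation}
u_\pm=aK_2\pm bK_1,\qquad v_\pm=aK_1\pm bK_2 .
\end{equation}
An unlinked diquark then has diagonal element $u_+$ and off-diagonal element $v_+$ on $(\sI,\sZ)$. On $(\sX,\sY)$ these elements are $u_-$ and $-v_-$.

Let $e_0$ and $e_i$ be the singlet and triplet spin states of a diquark. For total spin 1 we use $\chi_a=e_ie_0$, $\chi_b=e_0e_i$ and $\chi_c=i\varepsilon_{ijk}e_je_k/\sqrt2$. For total spin 0 we use $\chi_0=e_0e_0$ and $\chi_1=e_ke_k/\sqrt3$. In these bases $\vec\sigma_1\cdot\vec\sigma_2$ is ${\rm diag}(1,-3,1)$ and ${\rm diag}(-3,1)$, while
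\begin{equation}\label{spin}
\vec\sigma_1\cdot\vec\sigma_{3,4}=\begin{pmatrix}0&\pm1&\pm\sqrt2\\ \pm1&0&-\sqrt2\\ \pm\sqrt2&-\sqrt2&-1\end{pmatrix}
\quad\text{and}\quad\begin{pmatrix}0&\pm\sqrt3\\ \pm\sqrt3&-2\end{pmatrix}.
\end{equation}
The upper sign refers to line 3. Links from line 3 contribute as much as links from line 1, by charge conjugation. At dimension 5 the links produce six functions,
\begin{equation}
(d_1,d_2,d_4,d_5)=\frac{\beta\delta}{2\zeta^2}\,(K_0K_2,\ K_1^2,\ K_1K_2,\ K_0K_1),\qquad (d_3,d_6)=\frac{\beta\delta}{4\zeta}\,(K_1K_2,\ K_1^2+K_2^2).
\end{equation}
Table~\ref{states} lists the states and the resulting expectation values.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|l|l|}\hline
Current&State&$\phi$ (first line), $\phi'$ (second line)\\\hline
$J_{AA}$&$\sqrt3\,\sZ\sZ\chi_1-\sY\sY\chi_0$&$3u_+^2+u_-^2+4d_2+4d_3$\\\hline
$J^{SA}_\pm$&$(\sZ\sI\chi_a\pm\sI\sZ\chi_b)/\sqrt2$&$u_+^2+4d_1\pm\frac23(d_1-d_3)$\\
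&$(\sY\sI\pm\sI\sY)\chi_0/\sqrt2$&$u_+u_-+4d_1$\\\hline
$J^{S\tA}_\pm$&$\sI\sI(\chi_a\pm\chi_b)/\sqrt2$&$u_+^2+\frac83d_1\pm\frac23(d_2-d_3)$\\
&$(\sX\sI\chi_a\pm\sI\sX\chi_b)/\sqrt2$&$u_+u_-+\frac{16}3d_1$\\\hline
$J^{AA}_-$&$\sZ\sZ\chi_c$&$u_+^2+\frac23(d_2+d_3)$\\
&$(\sZ\sY\chi_a-\sY\sZ\chi_b)/\sqrt2$&$u_+u_-$\\\hline
$J^{\tA A}_-$&$(\sX\sY\chi_a-\sY\sX\chi_b)/\sqrt2+(\sI\sZ+\sZ\sI)\chi_c$&$2u_+^2+2v_+^2+u_-^2+\frac{10}3d_1-\frac43d_2+2d_3$\\
&$\sqrt{3/2}\,(\sX\sZ-\sZ\sX)\chi_1$&$3u_+u_-+8d_1$\\\hline
$J^{\tV V}_+$&$(\sI\sZ\chi_a+\sZ\sI\chi_b)/\sqrt2+(\sX\sY-\sY\sX)\chi_c$&$u_+^2+2u_-^2-2v_-^2+6d_1-4d_2-\frac23d_3$\\
&$\sqrt{3/2}\,(\sI\sY+\sY\sI)\chi_1$&$3u_+u_-$\\\hline
\end{tabular}
\caption{Correlators for $x$ along the time axis. Here $\phi$ belongs to the positive-parity components of each current and $\phi'$ to the remaining components.}\label{states}
\end{table}

Rotating back to a general direction of $x$ gives $\Phi=\phi$ for a scalar, $\Phi=\phi-\frac\eta3(\phi+\phi')$ for a vector, and $\Phi=\phi-\frac{2\eta}3(\phi+\phi')$ for an antisymmetric tensor. A vector-tensor correlator has a single Lorentz structure, linear in $x_\mu$, and acquires a factor $n$. The same matrices then give
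\begin{align}
\Phi(J^{SA}_\pm,J^{S\tA}_\pm)&=n\big[u_+v_+-\tfrac23d_4+4d_5\pm\tfrac13(d_4+d_5-d_6)\big],\nonumber\\
\Phi(J^{AA}_-,J^{\tA A}_-)&=n\big[2u_+v_++\tfrac23(2d_5-d_4+d_6)\big],\nonumber\\
\Phi(J^{S\tA}_+,J^{\tV V}_+)&=n\big[u_+v_++\tfrac13(7d_4+d_5-d_6)\big],\label{cross}\\
\Phi(J_{SS},J_{AA})&=2(d_1-d_3),\qquad \Phi(J^{SA}_-,J^{AA}_-)=\tfrac23n(d_5-d_4-d_6).\label{small}
\end{align}

The current $J_{\tA\tA}=\sqrt3\,\sI\sI\chi_1$ is the sum of the two parts $\frac{\sqrt3}2(\sI\sI\pm\sX\sX)\chi_1$. The first is a Lorentz scalar and the second is the $00$ component of a traceless symmetric tensor. Under the rotation the second keeps a spin-0 amplitude $\vartheta=1-\frac43\eta$, and its spin-1 and spin-2 partners enter with weights $-\frac83\eta n^2$ and $\frac89\eta^2$. This gives
\begin{align}
\Phi(J_{\tA\tA},J_{\tA\tA})&=u_+^2+2(u_+-2\eta aK_2)^2+4\vartheta(d_2+d_3-2d_1),\nonumber\\
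\Phi(J_{AA},J_{\tA\tA})&=(3-2\eta)v_+^2+6d_1-2d_2+d_3+\vartheta(3d_3-2d_2).\label{scalar}
\end{align}
These expressions contain the unlinked quark and mixed condensates up to dimension 10 and all links of dimension 5.

\paragraph{A test for distinct states.}
The spectrum of Ref.~\cite{Wang} rests on two statements about each current $J_a$ in Eq.~\eqref{currents}:
\begin{itemize}
\item[(i)] Below its threshold $s_0^a$, the current couples to a single state $Z_a$.
\item[(ii)] That state supplies a fraction $P_a\ge0.4$ of $\int ds\,\rho_{aa}e^{-s/T^2}$ throughout the Borel window.
\end{itemize}
All eleven windows extend to at least $3.1\ {\rm GeV}^2$. For a positive spectral density, $P_a$ grows as $T^2$ decreases. Hence (ii) holds for all $T^2\le3.1\ {\rm GeV}^2$.

Suppose that $Z_a\ne Z_b$. All eleven masses lie below all eleven thresholds, so by (i) $J_a$ does not couple to $Z_b$, and $J_b$ does not couple to $Z_a$. Therefore $\rho_{ab}$ vanishes below $\max(s_0^a,s_0^b)$. Above that point, positivity gives $|\rho_{ab}|^2\le\rho_{aa}\rho_{bb}$. For $\epsilon=0$ or $1$ and any $s_*\le\max(s_0^a,s_0^b)$, the Cauchy-Schwarz inequality yields
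\begin{equation}\label{test}
\Omega_{ab}\equiv\frac{\big|\int ds\,(s_*/s)^{\epsilon/2}\rho_{ab}\,e^{-s/T^2}\big|}{\big[\int ds\,\rho_{aa}e^{-s/T^2}\int ds\,\rho_{bb}e^{-s/T^2}\big]^{1/2}}\le\sqrt{(1-P_a)(1-P_b)}\le0.6 .
\end{equation}
Thus, under (i) and (ii), \emph{two currents with $\Omega_{ab}>0.6$ couple to the same state}.

We take $\epsilon=1$ when $\Phi_{ab}$ is odd in $n$, and $\epsilon=0$ otherwise. Each integral is then the ordinary Borel transform of an invariant amplitude, so the test needs no model of the off-diagonal continuum. For the odd pairs the larger threshold in Ref.~\cite{Wang} is at least $4.60\pm0.10$ GeV, and we set $\sqrt{s_*}=4.5$ GeV.

\paragraph{Spin-symmetric currents.}
To calculate the splittings we replace each of the four fields by its upper component. The diquarks then have $\Gamma=\gamma_5(1+\gamma^0)/2$ or $\gamma^i(1+\gamma^0)/2$. Four spins $\frac12$ give six currents for each of the two color singlets: two $0^{++}$, two $1^{+-}$, one $1^{++}$ and one $2^{++}$.

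\emph{For normalized color-spin states, the sum of all diagrams with at most one link has the form}
\begin{equation}\label{form}
\Phi=k_0+\sum_{i<j}t_i\cdot t_j\,\big(l_{ij}+k_{ij}\,\vec\sigma_i\cdot\vec\sigma_j\big),
\end{equation}
\emph{with the same functions for all four heavy-light pairs.}

To prove this, note that covariance and parity allow only the structures $\hat x$ and $1$ on an unlinked line. Their upper blocks are $n$ and $1$ times the unit spin matrix. A linked pair carries $t_i\cdot t_j$ times a matrix in its two spins. After averaging over the direction of $\vec x$, this matrix commutes with rotations, so it is a combination of $1$ and $\vec\sigma_i\cdot\vec\sigma_j$. Finally, a charge-conjugate line differs from a quark line only by its color generator. The argument uses no expansion in $1/m$, and it covers the exchange of a perturbative gluon as well.

At order $\alpha_s^0$ every link in Eq.~\eqref{prop} carries a spin matrix, so $l_{ij}=0$. The upper blocks of $\mathcal G$ and $\frac12\{\hat x,\mathcal G\}$ are $g_s\sigma_k\widetilde G_{k4}/m^2$ and $g_s\sigma_k\widetilde G_{k\mu}x_\mu/(m^2|x|)$, where $\widetilde G_{k4}$ is the chromomagnetic field. The averaged products of two such blocks are $\gamma\,t_i\cdot t_j\,\vec\sigma_i\cdot\vec\sigma_j$ times $1$, $n$ or $\xi=1-\eta/3$. With $h=nK_2+K_1$ and $g=na+b$, we obtain
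\begin{align}
k_0&=h^2g^2-\frac\gamma3\zeta^2\big[\zeta(nK_1+K_2)-6K_1\big]hg^2+\frac{\beta\gamma}{12}\zeta^4h^2g,\nonumber\\
k_{cq}&=hg\Big[\frac{\beta\delta}2\zeta(nK_1+K_0)+\frac\gamma8(nK_0+\xi K_1)\Big],\nonumber\\
k_{qq}&=h^2\Big[\frac{\beta\delta\,n}{2\zeta}+\frac{\gamma\,\xi}{16\zeta^2}\Big],\qquad
k_{cc}=\frac\gamma4\zeta^2g^2\big[K_0^2+2nK_0K_1+\xi K_1^2\big].\label{kernels}
\end{align}
The last two terms of $k_0$ come from the standard single-line corrections \cite{RRY,WH}. These are $i\langle g_s^2GG\rangle\,m(k^2+m\,\gamma\cdot k)/[12(k^2-m^2)^4]$ for the heavy quark and $-x^4\langle\bar qq\rangle\langle g_s^2GG\rangle/27648$ for the light quark.

Following Ref.~\cite{JKO}, we apply duality to the positive-energy spectral density. The masses are the generalized eigenvalues of
\begin{equation}
R_1\psi=\frac{M^2}{4m^2}R_0\psi,\qquad R_r=\int^{s_0}dy\,\varrho\,\Big(\frac s{4m^2}\Big)^re^{-s/T^2}.
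\end{equation}
Without links all the masses equal $M_0=2m\sqrt{R_1[k_0]/R_0[k_0]}$. To first order in the links they are the eigenvalues of
\begin{equation}\label{H}
\mathcal M=M_0-\sum_{i<j}\kappa_{ij}\,t_i\cdot t_j\,\vec\sigma_i\cdot\vec\sigma_j,\qquad
\kappa_{ij}=\frac{M_0}2\left(\frac{R_0[k_{ij}]}{R_0[k_0]}-\frac{R_1[k_{ij}]}{R_1[k_0]}\right).
\end{equation}

Put $\kappa=\kappa_{cq}$ and $\kappa_\pm=\kappa_{qq}\pm\kappa_{cc}$. For the $\bar{\bf3}{\bf3}$ currents, Eq.~\eqref{spin} gives
\begin{align}
0^{++}:&\quad M_{S,S'}=M_0-2\kappa-\tfrac13\kappa_+\mp\tfrac23\sqrt{(\kappa_+-3\kappa)^2+3\kappa^2},\nonumber\\
1^{+-}:&\quad M_{Z,Z'}=M_0-\tfrac13\kappa_+\mp\tfrac23\sqrt{\kappa_-^2+\kappa^2},\nonumber\\
1^{++},\,2^{++}:&\quad M_{1,2}=M_0+\tfrac13\kappa_+\mp2\kappa .\label{six}
\end{align}
Eliminating the four constants leaves two relations,
\begin{align}
M_2-M_1&=M_Z+M_{Z'}-M_S-M_{S'},\nonumber\\
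(M_{S'}-M_S)^2&=(3M_1-M_2-M_S-M_{S'})^2+\tfrac13(M_2-M_1)^2 .\label{relations}
\end{align}
They survive the $\mathcal O(\alpha_s)$ corrections, to first order in the links. Indeed, by Eq.~\eqref{form} those corrections only change $M_0$ and the $\kappa_{ij}$ within the $\bar{\bf3}{\bf3}$ block.

Equation~\eqref{H} also mixes in the ${\bf6}\bar{\bf6}$ currents. In the basis where $c\bar c$ is a color singlet or octet,
\[
t_1\cdot t_3=\begin{pmatrix}-\frac43&0\\0&\frac16\end{pmatrix},\qquad
t_1\cdot t_2=\begin{pmatrix}0&\frac{\sqrt2}3\\\frac{\sqrt2}3&-\frac13\end{pmatrix},\qquad
t_1\cdot t_4=\begin{pmatrix}0&-\frac{\sqrt2}3\\-\frac{\sqrt2}3&-\frac76\end{pmatrix}.
\]
For $1^{++}$ and $2^{++}$, the matrix $\mathcal M-M_0$ is diagonal in this basis, as in Ref.~\cite{HRS}, with entries $\frac43\kappa_+$ and $-\frac16\kappa_+\mp3\kappa$. For $0^{++}$ and $1^{+-}$ it is tridiagonal in states of definite $c\bar c$ spin and color:
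\begin{align}
0^{++}:&\quad\text{diagonal }\big(-4\kappa_+,\ -\tfrac16\kappa_+-6\kappa,\ \tfrac12\kappa_+,\ \tfrac43\kappa_+\big),&&\text{off-diagonal }\tfrac\kappa{\sqrt3}(4\sqrt2,\,5,\,4\sqrt2),\nonumber\\
1^{+-}:&\quad\text{diagonal }\big(\tfrac43x_1,\ -\tfrac16x_2,\ -\tfrac16x_1,\ \tfrac43x_2\big),&&\text{off-diagonal }\tfrac\kappa3(4\sqrt2,\,5,\,4\sqrt2).\label{twelve}
\end{align}
Here $x_1=\kappa_{cc}-3\kappa_{qq}$ and $x_2=\kappa_{qq}-3\kappa_{cc}$.

\section{Numerical results and discussions}

We use the inputs and the running of Ref.~\cite{Wang}: $m_c(m_c)=1.275$ GeV and, at 1 GeV, $\langle\bar qq\rangle=-(0.24\ {\rm GeV})^3$, $\langle\bar qg_s\sigma Gq\rangle=0.8\ {\rm GeV}^2\langle\bar qq\rangle$ and $\langle\alpha_sGG/\pi\rangle=(0.33\ {\rm GeV})^4$. We choose $T^2=2m^2$ and consider three parameter sets:
\begin{itemize}
\item Set I ($\mu=1.4$ GeV): $m=1.24$ GeV, $\beta=0.0133$, $\delta=0.0296$, $\gamma=0.00206$, $T^2=3.08\ {\rm GeV}^2$.
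\item Set II ($\mu=1.8$ GeV): $m=1.16$ GeV, $\beta=0.0173$, $\delta=0.032$, $T^2=2.70\ {\rm GeV}^2$.
\item Set III: as set I, but with $\beta=0.011$ and $\delta=0.035$.
\end{itemize}
Sets I and II span the scales used in Ref.~\cite{Wang} for the currents in Table~\ref{omega}. Set III moves both condensates beyond their quoted errors, in the direction that lowers $\Omega$. All integrals below were evaluated by hand from Eq.~\eqref{master}.

\paragraph{The number of states.}
Write $\langle\Phi\rangle=\int_0^\infty dy\,\varrho\,e^{-\epsilon y/2}e^{-s/T^2}$. The Mellin transform of this Borel integral is $\Gamma(N+l)^2/\Gamma(N+l+\frac12)$ times a rational function of $N$, with $l$ an integer. Partial fractions reduce it to $K_0(1)$, $K_1(1)$ and the integrals
\[
E_k=\int_1^\infty\frac{dz}{z^{k+1}}e^{-z}K_0(z),\qquad k^2E_k+(2k-1)E_{k-1}=e^{-1}\big[(k+1)K_0(1)-K_1(1)\big].
\]
The residue series gives $E_0=0.0495105$, and the recurrence gives the rest. For example, $\langle a^2K_2^2\rangle=(E_{-2}-E_3)/160-(E_{-1}-E_2)/96$. Table~\ref{basic} lists all the values needed.

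\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|}\hline
$f$&$\langle f\rangle$&$\langle\eta f\rangle$\\\hline
$a^2K_2^2$&$7.036\times10^{-5}$&$1.147\times10^{-5}$\\
$a^2K_1^2$&$3.703\times10^{-5}$&$0.627\times10^{-5}$\\
$abK_1K_2$&$\beta(2.905-33.27\delta)\times10^{-3}$&$\beta(0.616-8.72\delta)\times10^{-3}$\\
$b^2K_1^2$&$\beta^2(0.0665-0.886\delta+1.51\delta^2)$&$\beta^2(0.0208-0.399\delta+1.33\delta^2)$\\
$b^2K_2^2$&$\beta^2(0.1549-2.391\delta+5.67\delta^2)$&$\beta^2(0.0442-0.929\delta+3.59\delta^2)$\\
$d_1,d_2,d_3$&$\beta\delta\,(4.46,\,3.46,\,8.32)\times10^{-3}$&$\beta\delta\,(1.06,\,0.84,\,2.18)\times10^{-3}$\\\hline
$\eta^2a^2K_2^2$&\multicolumn{2}{c|}{$0.274\times10^{-5}$}\\
$nd_4,nd_5,nd_6$&\multicolumn{2}{c|}{$\beta\delta\,(2.91,\,1.79,\,10.83)\times10^{-3}$}\\
$nu_+v_+$&\multicolumn{2}{c|}{$2.449\times10^{-5}+\beta(3.346-43.30\delta)\times10^{-3}+\beta^2(0.0665-1.152\delta+3.28\delta^2)$}\\\hline
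\end{tabular}
\caption{Borel transforms at $T^2=2m^2$.}\label{basic}
\end{table}

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|ccc|ccc|}\hline
$J^{PC}$&$J_a,\ J_b$&$\langle\Phi_{aa}\rangle$&$\langle\Phi_{bb}\rangle$&$\langle\Phi_{ab}\rangle$&$\Omega$ (I)&$\Omega$ (II)&$\Omega$ (III)\\\hline
$0^{++}$&$J_{AA},\ J_{\tA\tA}$&432&281&289&0.83&0.89&0.77\\
$1^{+-}$&$J^{SA}_-,\ J^{S\tA}_-$&125&111&61.1&0.94&1.03&0.90\\
$1^{+-}$&$J^{AA}_-,\ J^{\tA A}_-$&110&462&119&0.96&1.05&0.92\\
$1^{++}$&$J^{SA}_+,\ J^{S\tA}_+$&123&109&59.4&0.93&1.02&0.89\\
$1^{++}$&$J^{S\tA}_+,\ J^{\tV V}_+$&109&162&59.7&0.82&0.93&0.75\\\hline
\end{tabular}
\caption{The overlaps of Eq.~\eqref{test}. The Borel transforms are for set I, in units of $10^{-6}$. In the last four rows $\Omega$ includes the factor $\sqrt{s_*}/2m$, so it may exceed 1.}\label{omega}
\end{table}

Table~\ref{omega} gives the overlaps. Our diagonal correlators can be checked against Ref.~\cite{Wang} in three ways:
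\begin{itemize}
\item For $J^{SA}_-$, the mass and residue given there correspond to a pole term of $58\times10^{-6}$. This is $46\%$ of our total, inside the quoted range of $40$--$63\%$.
\item Without links, $J^{AA}_-$, $J^{S\tA}_-$ and $J^{S\tA}_+$ have identical correlators. The residues found there are $3.00$, $3.02$ and $3.01$, in units of $10^{-2}\ {\rm GeV}^5$.
\item The ratio of the residues of $J^{\tA A}_-$ and $J^{AA}_-$ is $2.03$ there, and we find $\sqrt{462/110}=2.05$.
\end{itemize}

Every overlap in Table~\ref{omega} exceeds $0.6$. The eleven currents therefore describe at most six states:
\begin{align}
0^{++}:&\ \{J_{SS}\},\ \{J_{AA},J_{\tA\tA}\};&
1^{+-}:&\ \{J^{SA}_-,J^{S\tA}_-\},\ \{J^{AA}_-,J^{\tA A}_-\};\nonumber\\
1^{++}:&\ \{J^{SA}_+,J^{S\tA}_+,J^{\tV V}_+\};&
2^{++}:&\ \{J^{AA}_+\}.\label{classes}
\end{align}
With the usual duality assumption for the off-diagonal continuum, no further states merge. A common pole would make the subtracted off-diagonal sum rule as large as the geometric mean of the diagonal ones. The correlators in Eq.~\eqref{small} contain only small link terms, with $\Omega=0.01$ and $0.05$.

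The test omits the gluon condensate, the links above dimension 5 and the tiny $g_s^2\langle\bar qq\rangle^2$ terms. The corresponding gluonic entries of Table~\ref{moments} are each at most $2\%$ of the total. The dimension-5 links, which we kept, change $\Omega$ by at most $0.03$. To bring any overlap down to $0.6$, all three of its entries would have to move adversely by $15\%$ in set I, or by $11\%$ in set III. Like Ref.~\cite{Wang}, the test is at order $\alpha_s^0$.

\paragraph{The spin splittings.}
We use set I with $\sqrt{s_0}=4.40$ GeV, the threshold used for the $Z_c(3900)$ in Ref.~\cite{Wang}. We keep the same dimensions as that work, namely $0$, $3$--$8$ and $10$. Put
\[
z=\frac{\sqrt s}{2m},\qquad v=\sqrt{1-z^{-2}},\qquad Q_k=2z^{2k}\int_0^vdt\,(1-t^2)^{k-1}.
\]
The function $Q_k$ has the moments $\sqrt\pi\,\Gamma(N)/[(N-k)\Gamma(N+\frac12)]$, so partial fractions invert Eq.~\eqref{master}. The largest condensate terms are
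\begin{align}
n\zeta^{-3}h^2:\quad\varrho&=\frac{z^3}{240}(21Q_2-10Q_1-90Q_0+120Q_{-1}-35Q_{-2}-6Q_{-3})\nonumber\\
&\quad+\frac{z^4}{24}(5Q_1-12Q_0+6Q_{-1}+4Q_{-2}-3Q_{-3}),\nonumber\\
n\zeta^{-1}h^2:\quad\varrho&=\frac z8(5Q_2-4Q_{-1}-Q_{-2})+\frac{z^2}2(2Q_1-Q_0-Q_{-2}),\nonumber\\
h^2:\quad\varrho&=(1+z)^2Q_1 .
\end{align}
Positive powers of $N$ act as derivatives in $y$, which we integrate by parts. For the perturbative term and some dimension-4 terms we used the large-$N$ (threshold) expansion of Eq.~\eqref{master}. Gauss-Legendre quadrature in ${\rm arccosh}\,z$ then gives Table~\ref{moments}. We estimate its numerical accuracy at $1\%$, or a few percent for the small dimension-4 entries.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|rr|rr|rr|rr|}\hline
&\multicolumn{2}{c|}{$k_0$}&\multicolumn{2}{c|}{$k_{cq}$}&\multicolumn{2}{c|}{$k_{qq}$}&\multicolumn{2}{c|}{$k_{cc}$}\\
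Dimension&$R_0$&$R_1$&$R_0$&$R_1$&$R_0$&$R_1$&$R_0$&$R_1$\\\hline
0&47.9&126.9&&&&&&\\
3&171.7&401.1&&&&&&\\
4&$-1.6$&$-3.5$&1.32&3.05&3.49&7.57&0.48&1.16\\
5&$-71.8$&$-139.5$&4.02&8.56&17.96&34.88&&\\
6&59.0&99.6&&&&&&\\
7&0.8&1.8&0.82&1.32&&&0.78&1.42\\
8&$-23.9$&$-22.4$&1.78&2.22&&&&\\
10&1.4&0.0&$-0.23$&$-0.06$&&&0.11&0.08\\\hline
Sum&183.5&464.0&7.71&15.09&21.45&42.45&1.37&2.66\\\hline
\end{tabular}
\caption{Moments of the functions in Eq.~\eqref{kernels}, in units of $10^{-6}$.}\label{moments}
\end{table}

The pole contribution is about $50\%$, and dimension 10 contributes less than $1\%$. The next moment, $R_2[k_0]\approx1.18\times10^{-3}$, agrees with $R_1^2/R_0$ within $1\%$, so $M_0$ lies on a Borel platform. Equation~\eqref{H} gives
\begin{equation}\label{result}
M_0=3.94\ {\rm GeV},\qquad\kappa_{cq}=18.7\ {\rm MeV},\qquad\kappa_{qq}=50.1\ {\rm MeV},\qquad\kappa_{cc}=3.4\ {\rm MeV}.
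\end{equation}
No measured spin splitting enters these values. For comparison, the same Hamiltonian fitted to the $\Sigma_c^*$--$\Sigma_c$ and $\Delta$--$N$ splittings gives $\kappa_{cq}\approx16$ MeV and $\kappa_{qq}\approx73$ MeV.

Equation~\eqref{result} assumes one threshold for all levels. One may instead keep $\sqrt{s_0}-M$ the same for all levels, at fixed $\mu$ and $T^2$. To first order this multiplies every shift by the common factor $F=(1-\partial M_0/\partial\sqrt{s_0})^{-1}$. The density of $k_0$ at $s_0$ is $\varrho=0.232$, so
\begin{equation}\label{slope}
\frac{\partial M_0}{\partial\sqrt{s_0}}=\frac{\sqrt{s_0}}{M_0}\Big(1-\frac{M_0^2}{s_0}\Big)\frac{\varrho\,e^{-s_0/T^2}}{R_0[k_0]}=0.51,\qquad F\approx2 .
\end{equation}
The order of the levels and the ratios of their splittings are the same for both prescriptions. Table~\ref{spectrum} shows the spectrum.

\begin{table}[ht]
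\centering\small
\begin{tabular}{|c|c|c|cc|c|}\hline
&&\multicolumn{3}{c|}{$\bar{\bf3}{\bf3}$ currents, Eq.~\eqref{six}}&With ${\bf6}\bar{\bf6}$ mixing\\
$J^{PC}$&Ref.~\cite{Wang}&$M-M_0$ (MeV)&$M$ ($F=1$)&$M$ ($F=2$)&$M-M_0$ (MeV)\\\hline
$0^{++}$&3.88, 3.95, 3.98&$-77,\ -34$&3.87, 3.91&3.79, 3.88&$-247,\ -110,\ +1,\ +119$\\
$1^{+-}$&3.90, 4.01, 4.02, 4.02&$-51,\ +16$&3.89, 3.96&3.84, 3.98&$-202,\ -27,\ +23,\ +81$\\
$1^{++}$&3.91, 4.02, 4.08&$-20$&3.92&3.90&$-65,\ +71$\\
$2^{++}$&4.08&$+55$&4.00&4.05&$+47,\ +71$\\\hline
\end{tabular}
\caption{The S-wave hidden-charm tetraquark spectrum. Masses are in GeV. The shifts are given for $F=1$.}\label{spectrum}
\end{table}

Apart from the choice of $F$, the uncertainties are as follows.
\begin{itemize}
\item The common mass $M_0$ is uncertain by about $0.08$ GeV, as in Ref.~\cite{Wang}. We do not reduce this error, but it drops out of the splittings.
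\item The links change $R_0$ by up to $17\%$ for the six $\bar{\bf3}{\bf3}$ levels, so we expect second-order corrections of about $20\%$ to their shifts. The change is about $50\%$ for the lowest $0^{++}$ and $1^{+-}$ levels in the last column, and those two values are only indicative. They consist mostly of $\eta_c\pi$-like and $J/\psi\,\pi$-like configurations.
\item Factorization at dimension 8 is not unique. Contracting the gluon in the $x^2$ term of one light line with the other light line would add $-\frac14\beta^2\delta\zeta^2h^2$ to $k_{qq}$. This lowers $\kappa_{qq}$ to 30 MeV and moves each $\bar{\bf3}{\bf3}$ level by at most 19 MeV at $F=1$.
\item We have not calculated the $\mathcal O(\alpha_s)$ corrections to $\kappa_{ij}$ and $l_{ij}$, and they may be substantial. They do not affect Eqs.~\eqref{form} and \eqref{relations}.
\end{itemize}

\paragraph{Assignments.}
By Eq.~\eqref{classes}, the $1^{+-}$ masses $3.90$ and $4.01$ GeV in Eq.~\eqref{old} are two estimates for one state. Their thresholds differ by $0.2$ GeV, which by Eq.~\eqref{slope} is alone worth about $0.1$ GeV in the mass. Only one $\bar{\bf3}{\bf3}$ level with $1^{+-}$ remains above the $Z_c(3900)$, so the $Z_c(4020)$ and $Z_c(4055)$ cannot both be accommodated as distinct states of this type. The three $1^{++}$ entries are also one state. If it is the $X(3872)$, those entries leave no candidate for the $Z_c(4050)$ or the $\chi_{c1}(4010)$.

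If the lower $1^{+-}$ level is fixed at the $Z_c(3900)$ mass of $3.887$ GeV, the range $1\le F\le2$ gives, in GeV,
\begin{gather}
M_S=3.84\text{--}3.86,\qquad M_{S'}=3.90\text{--}3.92,\qquad M_1=3.92\text{--}3.95,\nonumber\\
M_{Z'}=3.95\text{--}4.02,\qquad M_2=3.99\text{--}4.10 .
\end{gather}
The two scalars are close to the $X(3860)$ and $X(3915)$. The $Z_c(4020)$ is reached at $F=2$. The tensor is the remaining candidate for the $Z_c(4050)$. The $1^{++}$ level lies $50$--$80$ MeV above the $X(3872)$.

The last column of Table~\ref{spectrum} shows that color mixing is as large as the spin splittings. The restriction to $\bar{\bf3}{\bf3}$ is therefore a real approximation. Once it is lifted, each $\bar{\bf3}{\bf3}$ level is a weighted mean of several levels, and statement (i) holds only in that averaged sense. The $1^{++}$ level splits into two, at $3.88$ and $4.02$ GeV for $F=1$, with weights $\frac23$ and $\frac13$. These values are close to the $X(3872)$ and $\chi_{c1}(4010)$, although the agreement is better than our uncertainties warrant. A second $1^{++}$ level thus arises from the second color configuration, whereas the tensor diquark does not supply one.

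\section{Conclusion}

We have extended the hidden-charm sum rules of Ref.~\cite{Wang} from diagonal correlators to correlation matrices. Under the assumptions of that work, its eleven states below $4.1$ GeV reduce to the six in Eq.~\eqref{classes}. With spin-symmetric currents the OPE gives a color-spin mass matrix, whose three couplings we have calculated from the condensates. They determine the splittings of the six levels and their mixing with the sextet configurations. The six $\bar{\bf3}{\bf3}$ masses obey two relations that persist at order $\alpha_s$.

We have not examined the nine states of Ref.~\cite{Wang} above $4.6$ GeV. Nor do these sum rules decide whether a level is a compact state or a two-meson enhancement \cite{LMS}. The main missing input for more precise splittings is the $\mathcal O(\alpha_s)$ correction, which Eq.~\eqref{form} reduces to three types of quark pair for all channels at once.

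\end{document}
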